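\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}[section]

\newcommand{\xhdr}[1]{\vspace{2mm}\noindent{\bf #1.}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vp}{\varphi}

\title{The Value of Detail in Auctions:\\ A Square-Root Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller can often estimate her buyers' demand curves, but not the risk attitudes or budgets behind them. We determine how much revenue this ignorance costs. Let $\Gamma$ be the ratio of the surplus under the market demand curve to the revenue of the best demand-based auction. A fully informed seller can earn of order $\Gamma$ times that revenue. We give one dominant-strategy auction, built from demand curves alone, that is within a factor $O(\sqrt\Gamma)$ of the informed optimum for all value distributions and for all risk attitudes and budgets that are independent of values. The bound is tight for risk aversion, and tight up to a factor $\sqrt{\log\Gamma}$ for budgets. If losers may be paid refunds, the tight bound for risk-averse buyers with regular values is $\Theta(\log\Gamma)$.
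\end{abstract}

\section{Introduction}

A city that auctions car licenses, or a platform that sells advertising, can learn from past sales how much its buyers purchase at each price. It is much harder to learn why. The same demand curve may come from buyers who are risk neutral, buyers who are risk averse, or buyers who are short of money. The explanation matters, since the optimal auction is different in each case \citep{Mye81,MR84,CG00}.

\citet{FHL} call the seller's gain from learning the explanation the \emph{value of detail}. They construct demand-based auctions, whose revenue depends only on demand curves, and show that the best of them maximizes worst-case revenue. They also show that it is within a constant factor of the informed optimum in two cases: risk aversion with values that have a monotone hazard rate, and independent budgets with regular values. Outside these cases, its loss can be unbounded.

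This leaves the value of detail itself undetermined. The loss of one auction is only an upper bound on the cost of ignorance, and the max-min criterion does not settle the matter, because its worst case is a linear buyer, for whom there is nothing to learn. When the informed seller earns far more than every demand-based auction, does she owe this to her information, or could an uninformed seller do nearly as well with a better auction?

We answer this question in terms of a number that the seller can compute from the demand curves. The \emph{surplus ratio} $\Gamma$ is the area under the market demand curve, up to the supply, divided by the revenue of the best demand-based auction. No mechanism earns more than this area, so the value of detail is at most $\Gamma$. The ratio is large when demand has a heavy tail.

Our main result is a square-root law (Theorem~\ref{thm:main}). A single dominant-strategy auction, which uses only demand curves, earns an $\Omega(1/\sqrt\Gamma)$ fraction of the optimal Bayesian revenue. The value distributions are arbitrary, and so are the distributions of risk attitudes and budgets, as long as these are independent of values. The seller need not even know which buyers are risk averse and which have budgets.

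The auction uses secret reserve prices, and the idea behind it is that probability of winning is a scarce resource. A seller induces a buyer with a higher value to pay more by raising her chance of winning, and these increments sum to at most one. A linear buyer pays in proportion to the increment, so it is best to spend everything at one price. A risk-averse or budget-constrained buyer may pay nearly all she ever would for a small increment, so an informed seller can collect revenue at many prices. We show that even the optimal mechanism, with arbitrary lotteries over payments, is limited by such a constraint on increments. Our auction spreads the increments in proportion to the area under the demand curve. The informed seller can exceed these increments by a factor $\sqrt\Gamma$ only on an $O(1/\sqrt\Gamma)$ share of the area, and elsewhere her advantage is $O(\sqrt\Gamma)$.

The square root cannot be improved (Theorem~\ref{thm:lower}). Already with one buyer, every mechanism that depends only on the demand curve loses $\Omega(\sqrt\Gamma)$ for some risk attitude, and $\Omega(\sqrt{\Gamma/\log\Gamma})$ for some independent budget distribution. When budgets may be correlated with values, every such mechanism loses $\Omega(\Gamma)$.

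These results are for the model of \citet{FHL}, in which the seller never pays a buyer. If she may compensate losers, then she can sell insurance, and she no longer has to ration probability across prices. For risk-averse buyers with regular values, the value of detail then falls to $\Theta(\log\Gamma)$, although the informed seller may use refunds as well (Theorem~\ref{thm:refund}). Table~\ref{tab} collects the bounds.

\begin{table}[t]
\centering\small
\begin{tabular}{lcc}
\hline
Unknown details & Demand-based auction & Best detail-free mechanism\\
\hline
Risk attitudes & $\Theta(\Gamma)$ & $\Theta(\sqrt\Gamma)$\\
Budgets & $\Omega(\Gamma/\log\Gamma)$ & $O(\sqrt\Gamma)$, $\Omega(\sqrt{\Gamma/\log\Gamma})$\\
Budgets correlated with values & $\Theta(\Gamma)$ & $\Theta(\Gamma)$\\
Risk attitudes, refunds allowed & $\Theta(\Gamma)$ & $\Theta(\log\Gamma)$\\
\hline
\end{tabular}
\caption{Worst-case loss relative to the informed optimum when the surplus ratio is at most $\Gamma$. Details are independent of values except in the third row. Value distributions are arbitrary except in the last row, where they are regular.}
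\label{tab}
\end{table}

\subsection{Related Work}

The model, the question, and demand-based auctions are due to \citet{FHL}, who build on \citet{BR89} and \citet{AFHH13}. We measure robustness by a worst-case ratio, as in prior-independent mechanism design \citep[e.g.,][]{HJL20}, with the utility model as the unknown.

Optimal auctions for buyers with a known risk attitude are studied by \citet{Mat83} and \citet{MR84}, and the idea of subsidizing high bidders who lose comes from this work. \citet{LT17} show that hiding the reserve price can raise revenue from risk-averse bidders. \citet{BCK12} give approximation algorithms for known utility functions. \citet{DP12} use insurance to preserve the risk-neutral revenue without knowing these functions.

Two papers compete, as we do, with a seller who knows the risk attitude. \citet{FHH13} show that the first-price auction is a $5$-approximation for i.i.d.\ regular buyers whose common utility function is linear up to a capacity and flat beyond it. Our Lemma~\ref{lem:premium} is an analog, for all concave utilities, of their upper bound on revenue. \citet{CGMP18} study a buyer who underweights probabilities, and give guarantees that hold across weighting functions, including a doubly logarithmic one for restricted families. Neither paper covers general concave utilities or budgets.

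For one buyer with a private budget and a known type distribution, \citet{CG00} show that a convex tariff is optimal under a condition on marginal revenue, and \citet{DW17} characterize the optimal menu. Our all-pay menu is also a convex tariff, but it is chosen without knowing the distribution of values or of budgets.

\section{Model}

A seller has $m$ identical items for $n$ unit-demand agents with independent private types. An outcome for an agent is an allocation $\chi\in\{0,1\}$ and a payment $p$. Payments are non-negative, except where we explicitly allow refunds.

\xhdr{Agents' Utility Models}
Each agent has one of the following two utility models. Different agents may have different models.
\begin{itemize}
\item \textbf{Risk-averse utility:} The type is $(v,\vp)$ and the utility is $\vp(v\chi-p)$. The function $\vp$ is concave and upper semi-continuous, it is finite and strictly increasing on $[0,\infty)$, and $\vp(0)=0$. It may equal $-\infty$ at negative wealth.
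\item \textbf{Private-budget utility:} The type is $(v,w)$. The utility is $v\chi-p$ if $p\le w$, and $-\infty$ otherwise.
\end{itemize}
An \emph{environment} specifies each agent's utility model and type distribution. It has \emph{independent details} if each agent's $\vp$ or $w$ is independent of her value $v\geq 0$.

\xhdr{Mechanisms}
We write $\OPT$ for the supremum of expected revenue over Bayesian incentive compatible (BIC) and interim individually rational (IIR) mechanisms in a given environment. The mechanisms we construct are dominant-strategy incentive compatible (DSIC).

An \emph{option} is a lottery over $(\chi,p)$. We write $x=\E[\chi]$ and $P=\E[p]$ for its winning probability and expected payment. A \emph{menu} is a set of options, and always includes the option of not participating. In a BIC and IIR mechanism, each agent chooses optimally from the menu of her interim lotteries. In both utility models, a type with value $v$ chooses only options with
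\begin{equation}\label{eq:IR}
P\le vx.
\end{equation}
For a risk-averse agent, this follows from Jensen's inequality.

\xhdr{Demand Curves}
At a per-unit price $p$, an agent may buy any winning probability $x$ for the sure payment $px$. Her expected demand is
\[
D_i(p)=\Pr[v\ge p]\qquad\text{or}\qquad D_i(p)=\E\big[\ind{v\ge p}\min\{1,w/p\}\big],
\]
according to whether she is risk averse or has a budget \citep{FHL}. The market demand is $D=\sum_iD_i$. Let $R$ be the optimal revenue from independent linear agents whose values satisfy $\Pr[v_i\ge p]=D_i(p)$. We use the following result of \citet[Theorems 1 and 2, Proposition 1]{FHL}: there is a DSIC and IIR auction that depends only on $D_1,\dots,D_n$ and earns $R$ in every environment with these demand curves. We call it \emph{the demand-based auction}.

\begin{definition}
The \emph{surplus} is $S=\int_0^\infty\min\{m,D(p)\}\dd p$, and the \emph{surplus ratio} is $\Gamma=S/R$.
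\end{definition}
We assume $0<S<\infty$. Proposition~\ref{prop:correlated} shows that $\OPT\le S$ in every environment, so $\Gamma\ge1$.

\xhdr{Seller's Objective}
A mechanism is \emph{detail-free} if its rules depend only on the demand curves. Given these curves and a class of environments consistent with them, the \emph{loss} of a detail-free mechanism is the supremum, over the class, of $\OPT$ divided by the mechanism's revenue. The \emph{value of detail} is the infimum of the loss over detail-free mechanisms. Throughout, asymptotic notation hides universal constants, which we have not tried to optimize.

\section{Secret-Reserve Auctions}

We first reduce the design problem to the choice of one menu for each agent, and then describe the menus.

\subsection{Sequential Offers}

In a \emph{sequential offer}, the seller approaches the agents in a fixed order while items remain. Each agent chooses from a menu fixed in advance, and her lottery is resolved at once. The other agents affect only whether she is approached, so the mechanism is DSIC and IIR. Define the \emph{base price}
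\[
\theta=8R/m.
\]

\begin{lemma}\label{lem:seq}
We have $D(\theta)\le m/2$. If every option in a sequential offer satisfies $P\ge\theta x$, then each agent is approached with probability at least $1/2$, independently of her type.
\end{lemma}
\begin{proof}
Suppose that the agents would win at most $m/2$ items in expectation if all were approached. By Markov's inequality, each is then approached with probability at least $1/2$. This event depends only on earlier agents.

If $D(\theta)>m/2$, offer the price $\theta$ to each of the linear agents that define $R$, independently with probability $m/(2D(\theta))$. By the previous paragraph, this earns at least $\theta m/4=2R$, a contradiction.

Now suppose that an agent chooses an option with $x>0$ and $P\ge\theta x$. Then $v\ge\theta$ by \eqref{eq:IR}, and if she has a budget, $x\le P/\theta\le w/\theta$. Hence agent $i$ wins with probability at most $D_i(\theta)$ when approached, and the first paragraph applies.
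\end{proof}

\subsection{Two Menus}

Let $t_k=2^k\theta$, and say that a value in $[t_k,t_{k+1})$ is in \emph{class} $k$. For agent $i$, define
\[
a_k=t_kD_i(t_k),\qquad A_i=\sum_{k\ge1}a_k,\qquad \delta_k=a_k/A_i\quad(k\ge1).
\]
Thus $\delta_k$ is roughly the share of the area under her demand curve that lies near the price $t_k$. If $A_i=0$, she is offered nothing. Since $a_k\le2\int_{t_{k-1}}^{t_k}D_i$, Lemma~\ref{lem:seq} gives
\begin{equation}\label{eq:area}
\sum_iA_i\le2\int_\theta^\infty D(p)\dd p\le 2S.
\end{equation}
Let $\kappa$ be the least positive integer with $4^\kappa\ge\Gamma$, and let $\rho=2^{-\kappa}$. Then $1/(2\sqrt\Gamma)\le\rho\le1/\sqrt\Gamma$.

\begin{definition}
The \emph{winner-pays menu} has one option for each $k\ge\kappa$. It allocates an item with probability $x_k=(1+\delta_1+\dots+\delta_k)/2$ and charges $\rho t_k$ upon winning.
\end{definition}
Equivalently, the seller draws a secret reserve that equals $\rho t_k$ with probability $\delta_k$. A bid that meets the reserve wins for sure, any other bid wins with probability $1/2$, and a winner pays her bid. The lowest permitted bid is $\rho t_\kappa=\theta$.

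\begin{definition}
The \emph{all-pay menu} sells winning probability for a sure payment, in consecutive segments. For $k\ge1$, segment $k$ has length $\delta_k$ and per-unit price $t_{k-1}$.
\end{definition}
This is an all-pay auction against a secret reserve, whose distribution function maps each payment to the probability that it buys. Every option in both menus satisfies $P\ge\theta x$.

\begin{definition}[Secret-Reserve Auction]
The \emph{secret-reserve auction} announces and runs one of three mechanisms, each with probability $1/3$: the demand-based auction, a sequential offer of the winner-pays menus, or a sequential offer of the all-pay menus.
\end{definition}

\section{Performance Guarantees}

\subsection{The Square-Root Law}

\begin{theorem}\label{thm:main}
The secret-reserve auction is detail-free, DSIC, and IIR. In every environment with independent details, its revenue is $\Omega(\OPT/\sqrt\Gamma)$.
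\end{theorem}

The theorem rests on two single-agent statements. Let $B_i$ and $T_i$ be the expected payments of agent $i$ when she is offered the winner-pays menu and the all-pay menu, respectively.

\begin{proposition}\label{prop:risk}
Let agent $i$ be risk averse, with $\vp$ independent of $v$. Under any menu, her payment satisfies
$\E[P\cdot\ind{v\ge\theta/\rho}]\le 4B_i/\rho+2562\,\rho A_i$.
\end{proposition}

\begin{proposition}\label{prop:budget}
Let agent $i$ have a private budget that is independent of $v$. Under any menu, her payment satisfies
$\E[P\cdot\ind{v\ge\theta/\rho}]\le 32T_i/\rho+16\,\rho A_i$.
\end{proposition}

The proofs are in Appendices~\ref{apx:risk} and~\ref{apx:budget}. Both measure a type's utility by the chance of a free item that she would like equally well. This \emph{normalized utility} lies in $[0,1]$, and it rises with the value whenever lower types are charged. The difficulty is that an informed seller has ways to slow this rise. She can impose penalties on risk-averse losers, which hurt imitators almost as much as the intended type. She can also use random payments to offer a different menu to each budget. The proofs show that a constraint on the sum of the increments survives in both cases.

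\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each of the three mechanisms is detail-free, DSIC, and IIR. By Lemma~\ref{lem:seq}, the revenue of the auction satisfies
\[
\Rev\ge\frac13\Big(R+\frac12\sum_i(B_i+T_i)\Big).
\]
Consider any BIC and IIR mechanism. By \eqref{eq:IR}, the types with $v<\theta/\rho$ pay at most $m\theta/\rho=8R/\rho$ in total. For the other types, apply Proposition~\ref{prop:risk} or~\ref{prop:budget} to each agent's interim menu, and use \eqref{eq:area}. This gives
\[
\OPT\le\frac{8R+32\sum_i(B_i+T_i)}{\rho}+5124\,\rho S.
\]
Since $1/\rho\le2\sqrt\Gamma$ and $\rho S\le\sqrt\Gamma R$, the right side is $O(\sqrt\Gamma)\cdot\Rev$.
\end{proof}

\subsection{Tightness}

All our lower bounds use one agent, one item, and the \emph{equal-revenue demand curve}, which is $\min\{1,1/p\}$ for $p\le H$ and zero above $H$. For this curve, $R=1$ and $\Gamma=1+\ln H$. With one agent, any mechanism amounts to a menu. The bounds therefore also cover mechanisms that ask the agent about her preferences.

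\begin{theorem}\label{thm:lower}
Let $K\ge2$ be an integer, and fix any menu.
\begin{enumerate}
\item[(a)] For $H=e^{2K^2}$, there is a risk-averse agent with equal-revenue demand and a deterministic, real-valued $\vp$ for whom the menu earns at most $16$, while $\OPT\ge K/40$.
\item[(b)] For $H=K^{2K^2}$, there is an agent with equal-revenue demand and a budget independent of her value for whom the menu earns at most $6$, while $\OPT\ge(K-1)/4$.
\end{enumerate}
Hence the value of detail can be $\Omega(\sqrt\Gamma)$ for risk aversion and $\Omega(\sqrt{\Gamma/\log\Gamma})$ for independent budgets.
\end{theorem}

The proof is in Appendix~\ref{apx:lower}. It divides the prices into $K$ blocks, and lets the agent be non-linear in only one of them. The informed seller spends her increments of probability in that block. Any fixed menu spends only $O(1/K)$ in some block.

The same constructions with a single block have $H=e^{2K}$ and $H=K^{2K}$, with the same lower bounds on $\OPT$. They show that the demand-based auction can lose $\Omega(\Gamma)$ for risk aversion and $\Omega(\Gamma/\log\Gamma)$ for independent budgets.

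\subsection{Correlated Budgets and Values}

\citet{FHL} show that an informed seller can use correlated budgets to screen agents. No detail-free mechanism recovers a significant part of this gain, so Theorem~\ref{thm:main} needs its independence assumption.

\begin{proposition}\label{prop:correlated}
In every environment, $\OPT\le S$, so the demand-based auction loses at most $\Gamma$. For the equal-revenue demand curve and budgets that may be correlated with values, every menu loses at least $\Gamma/4$.
\end{proposition}
The proof is in Appendix~\ref{apx:lower}.

\subsection{Refunds to Losers}\label{sec:refund}

We now allow $p<0$ in outcomes with $\chi=0$. Let $\OPT^+\ge\OPT$ be the informed optimum over this larger class of mechanisms. A value distribution is \emph{regular} if the revenue from posting a price is a concave function of the probability of sale. The equal-revenue distribution is regular, so Theorem~\ref{thm:lower}(a) shows that regularity alone does not improve on the square root.

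\begin{theorem}\label{thm:refund}
Suppose that refunds are allowed, that all agents are risk averse with regular values, and that details are independent.
\begin{enumerate}
\item[(a)] There is a detail-free, DSIC, and IIR auction with revenue $\Omega(\OPT^+/\log(2\Gamma))$.
\item[(b)] For every integer $N\ge1$, the equal-revenue demand curve with $\ln H=4^N$ has value of detail at least $N/72=\Omega(\log\Gamma)$. This holds even if the agent is known to have constant relative risk aversion.
\end{enumerate}
\end{theorem}

The auction in part (a) sells insurance against losing. For $j\ge0$, let
\[
\beta_j=\frac1{2(j+1)(j+2)},\qquad \omega_j=2^{-j}\beta_j,\qquad \bar x=\sum_{j\ge0}\omega_j.
\]
Then $\sum_j\beta_j=1/2$ and $\bar x\in[1/4,1/2]$. Let $\theta_i$ be the larger of $\theta$ and the median value of agent $i$.

\begin{definition}
The \emph{refund menu} with markup $\eta\in(0,1)$ has one option for each $k\ge0$. With probability $\bar x$, the agent wins and pays $(1+2^k)\theta_i$. For each $j=0,\dots,k$, with probability $(1-\eta)\beta_j$, she loses and receives $2^{k-j}\theta_i$. Otherwise she loses and no money changes hands.
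\end{definition}

The expected payment under option $k$ is at least
\begin{equation}\label{eq:margin}
\bar x\,\theta_i+\eta\,\bar x\,2^k\theta_i,
\end{equation}
so Lemma~\ref{lem:seq} applies. With probability $1/2$, the seller runs the demand-based auction. Otherwise she makes a sequential offer of the refund menus, with $\eta$ drawn uniformly from $\{2^{-1},\dots,2^{-Q}\}$, where $Q=\lceil\log_2(2\Gamma)\rceil$.

Drawing a price from the powers of two is a standard device \citep[cf.][]{GHW01}, and it is the source of the logarithm. The slowly decaying probabilities $\beta_j$ serve a different purpose. An agent may need only a tiny refund to be well insured, and a refund equal to a fixed share of her bid would then give her little reason to bid high. In the refund menu, doubling the bid raises her chance of receiving at least any given amount between $\theta_i$ and the largest refund. Appendix~\ref{apx:refund} shows that this suffices on average over the values.

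\section{Conclusions and Extensions}

When details are independent of values, the worst-case cost of not knowing them is about the square root of the worst-case loss of demand-based auctions. A seller who knows only demand curves therefore has a reason to use lotteries beyond per-unit pricing. She need give up little in max-min terms. If she runs the demand-based auction with probability $1-\epsilon$ and the secret-reserve auction otherwise, she earns at least $(1-\epsilon)R$ and loses $O(\sqrt\Gamma/\epsilon)$.

Our upper bounds for risk aversion are proved conditional on $\vp$. They therefore also hold against a seller who observes each agent's realized risk attitude.

Two gaps remain. For budgets, our bounds differ by a factor $\sqrt{\log\Gamma}$. With refunds, we have not determined the value of detail for irregular values.

\appendix
\section{Omitted Proofs}

In single-agent arguments, we drop the subscript $i$ from $A_i$, $B_i$, and $T_i$.

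\subsection{Risk Aversion}\label{apx:risk}

Fix $\vp$ and a menu with non-negative payments. Define the utility lost to a payment by
\[
\ell_v(\chi,p)=\vp(v\chi)-\vp(v\chi-p),\qquad L_v(p)=\ell_v(1,p).
\]
By concavity, $\ell_v$ is non-increasing in $v$, we have $\ell_v(\chi,p)\ge L_v(p)\ge0$, and $L_v$ is convex with $L_v(0)=0$. The normalized utility $z(v)$ of a type $v>0$ is her expected utility divided by $\vp(v)$. Thus
\[
z(v)=x-\E[\ell_v]/\vp(v)\in[0,1],
\]
where the expectation is over her chosen option. A type $v'>v$ can choose the same option, so
\begin{equation}\label{eq:mimic}
z(v')-z(v)\ge\E\left[\frac{\ell_v}{\vp(v)}-\frac{\ell_{v'}}{\vp(v')}\right].
\end{equation}
The integrand is non-negative in every outcome. In particular, $z$ is non-decreasing.

\begin{lemma}\label{lem:chain}
Let types $v_1,\dots,v_J$ make expected payments $P_1,\dots,P_J>0$, with $v_{j+1}\ge2v_j$ and $P_{j+1}\ge8P_j$. Then the numbers $\Delta_j=L_{v_j}(P_j/2)/\vp(v_j)$ sum to at most $20$.
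\end{lemma}
\begin{proof}
Write $\vp_j=\vp(v_j)$ and $z_j=z(v_j)$. Let $\sigma_j$ be the average slope of $\vp$ on $[v_j-P_j/2,v_j]$, so that $\Delta_j=\sigma_jP_j/(2\vp_j)$. By \eqref{eq:IR}, this interval lies in $[v_j/2,v_j]$, so $\sigma_j$ is non-increasing in $j$. By Jensen's inequality,
\begin{equation}\label{eq:own}
1\ge\E[\ell_{v_j}]/\vp_j\ge L_{v_j}(P_j)/\vp_j\ge2\Delta_j.
\end{equation}
The last two indices therefore contribute at most $1$. For $j\le J-2$, let $F$ be the event that type $v_j$ wins and pays at most $2v_j$, and let $P'=\E[p\,\mathbf 1_F]$. Assign $j$ to the first of the following cases that applies.

\emph{Case 1: $\vp_{j+1}\ge2\vp_j$.} By \eqref{eq:mimic} and \eqref{eq:own}, $z_{j+1}-z_j\ge\E[\ell_{v_j}]/(2\vp_j)\ge\Delta_j$. These indices contribute at most $1$.

\emph{Case 2: $\sigma_{j+1}\le\sigma_j/2$ and $P'\ge P_j/2$.} On $F$, type $v_{j+2}$ would keep wealth at least $v_{j+2}-2v_j\ge v_{j+1}$, so $\ell_{v_{j+2}}\le\sigma_{j+1}p$. Also, by convexity, $\E[\ell_{v_j}\mathbf 1_F]\ge L_{v_j}(P')\ge\sigma_jP'$. Restricting \eqref{eq:mimic} to $F$ gives
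\[
z_{j+2}-z_j\ge(\sigma_j-\sigma_{j+1})P'/\vp_j\ge\Delta_j/2.
\]
The differences $z_{j+2}-z_j$ sum to at most $2$, so these indices contribute at most $4$.

\emph{Case 3: $\sigma_{j+1}\le\sigma_j/2$ and $P'<P_j/2$.} Outside $F$, at least half of each payment is made at negative wealth, where the slope of $\vp$ is at least $\sigma_1$. Hence $\E[\ell_{v_j}]\ge\sigma_1P_j/4$, and \eqref{eq:own} gives $\Delta_j\le2\sigma_j/\sigma_1$. The slope at least halves after each such index, so these indices contribute at most $4$.

\emph{Case 4: $\vp_{j+1}<2\vp_j$ and $\sigma_{j+1}>\sigma_j/2$.} Since $P_{j+1}\ge8P_j$, we have $\Delta_{j+1}\ge2\Delta_j$. A maximal run of such indices therefore contributes no more than the index that follows it.

The indices outside Case 4 contribute at most $10$, so the total is at most $20$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:risk}]
We may assume $A>0$, since otherwise $v<\theta/\rho$ almost surely. Condition on $\vp$. By independence, we still have $\Pr[v\ge p]=D_i(p)$. Consider a type $v$ in class $k\ge\kappa$ who pays $P$ under the given menu. We divide these types into three groups.

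First, suppose $L_v(\rho t_k)<\vp(v)\delta_k/2$. Option $k$ of the winner-pays menu gives her utility
\[
x_k\big(\vp(v)-L_v(\rho t_k)\big)>(x_k-\delta_k/2)\,\vp(v).
\]
The right side is at least the utility of every lower option and of not participating. So she chooses option $k$ or higher, and pays at least $\rho t_k/2\ge\rho v/4\ge\rho P/4$ in expectation. These types contribute at most $4B/\rho$.

Second, the types with $P\le2\rho t_k$ contribute at most $\sum_k2\rho t_kD_i(t_k)\le2\rho A$.

Call the remaining types \emph{hard}. For a hard type, the convexity of $L_v$ gives
\begin{equation}\label{eq:hard}
\frac{L_v(P/2)}{\vp(v)}\ge\frac{P}{2\rho t_k}\cdot\frac{\delta_k}{2}=\frac{P\,D_i(t_k)}{4\rho A}.
\end{equation}
In each class $k$ that contains hard types, choose one whose payment $P_k$ is at least half the supremum over the hard types of that class. Scan the even classes among these in increasing order. Mark the first, and then mark each class whose $P_k$ is at least $8$ times that of the last marked class. Every hard type in an even class pays at most $16P_k$ for some marked class $k$ at or below her own. The chosen types of the marked classes satisfy the hypotheses of Lemma~\ref{lem:chain}, so by \eqref{eq:hard}, the hard types in even classes contribute at most
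\[
16\sum_{k\text{ marked}}P_kD_i(t_k)\le16\cdot4\rho A\cdot20=1280\,\rho A.
\]
The same bound holds for the odd classes. Adding the three groups and averaging over $\vp$ completes the proof.
\end{proof}

\subsection{Private Budget}\label{apx:budget}

Fix a menu with non-negative payments. The normalized utility of a type $(v,w)$ with $v>0$ is
\[
z(v,w)=\sup\,(x-P/v),
\]
where the supremum is over the options whose payment is almost surely at most $w$. It lies in $[0,1]$ and is non-decreasing in both arguments. As a function of $1/v$, it is convex and $w$-Lipschitz, and the payment $P(v,w)$ of an optimal option gives the subgradient $-P(v,w)$. Consequently,
\begin{equation}\label{eq:envelope}
\frac{\partial z}{\partial v}(v,w)=\frac{P(v,w)}{v^2}\quad\text{for almost every }v,
\end{equation}
and for every $v$ in class $k$,
\begin{equation}\label{eq:classpay}
P(v,w)\le t_{k+2}\,\big(z(t_{k+2},w)-z(t_{k+1},w)\big).
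\end{equation}
Let $G(y)=\E[\min\{w,y\}]$, which is concave with $G(0)=0$. The next lemma shows that one sequence of increments accounts for all budgets at once.

\begin{lemma}\label{lem:bands}
There are numbers $\Delta_k\ge0$ with $\sum_k\Delta_k\le1$ such that $\E_w[P(v,w)]\le8\,G(t_{k+1}\Delta_k)$ for every $v$ in class $k$.
\end{lemma}
\begin{proof}
Divide the budget distribution, from poorest to richest, into bands $b=1,2,\dots$ of probability $2^{-b}$, splitting atoms if necessary. Let $w_b$ be the supremum of the budgets in band $b$. Let $z_b(v)$ be the average of $z(v,w)$ over the band, and let $Y_b=\lim_{v\to\infty}z_b(v)$, with $Y_0=0$. Both $z_b$ and $Y_b$ are non-decreasing in $b$, and the Lipschitz bound gives $Y_b-z_b(v)\le w_b/v$. Define the intervals
\[
I_{b,k}=\big(z_b(t_{k+1}),\,z_b(t_{k+2})\big],\qquad J_c=(Y_{c-1},Y_c].
\]
The interval $I_{b,k}$ is covered by $J_1,\dots,J_b$. For $c\le b$, its left endpoint is at least $z_c(t_{k+1})$, so $|I_{b,k}\cap J_c|\le w_c/t_{k+1}$. Set
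\[
\Delta_{c,k}=\sum_{b\ge c}2^{c-b-1}\,|I_{b,k}\cap J_c|,\qquad\Delta_k=\sum_c\Delta_{c,k}.
\]
The weights $2^{c-b-1}$ sum to one over $b\ge c$, so $\Delta_{c,k}\le w_c/t_{k+1}$. For fixed $b$, the intervals $I_{b,k}$ are disjoint, so $\sum_k\Delta_k\le\sum_c|J_c|\le1$. Finally, by \eqref{eq:classpay},
\[
\E_w[P(v,w)]\le t_{k+2}\sum_b2^{-b}|I_{b,k}|
=t_{k+2}\sum_c2^{1-c}\Delta_{c,k}
\le8\sum_c2^{-(c+1)}\min\{w_c,\,t_{k+1}\Delta_k\}.
\]
Every budget in band $c+1$ is at least $w_c$, so the last sum is at most $G(t_{k+1}\Delta_k)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:budget}]
Let $f_k$ be the probability of class $k$. By independence, $a_k=\Pr[v\ge t_k]\,G(t_k)\ge f_kG(t_k)$, and by Lemma~\ref{lem:bands}, the quantity to be bounded is at most $8\sum_{k\ge\kappa}f_kG(t_{k+1}\Delta_k)$. This is zero if $A=0$, so assume $A>0$.

In the all-pay menu, a type in class $k$ strictly gains from each of the first $k$ segments. She buys all of them or exhausts her budget. Hence $T\ge\sum_{k\ge1}f_kG(t_{k-1}\delta_k)$.

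If $\Delta_k\le\delta_k/\rho$, concavity gives $G(t_{k+1}\Delta_k)\le(4/\rho)\,G(t_{k-1}\delta_k)$. These classes contribute at most $32T/\rho$. If $\Delta_k>\delta_k/\rho$, then
\[
f_kG(t_{k+1}\Delta_k)\le2f_kG(t_k)\le2A\delta_k\le2\rho A\Delta_k.
\]
These classes contribute at most $16\rho A$.
\end{proof}

\subsection{Lower Bounds}\label{apx:lower}

The \emph{equal-revenue distribution} has density $1/v^2$ on $[1,H)$ and an atom of mass $1/H$ at $H$. By \eqref{eq:IR}, the atom contributes at most $1$ to the revenue of any menu.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Let the value have the equal-revenue distribution. Define
\[
\vp(y)=e^{-K}y+\begin{cases}y&y\le1,\\ 1+(\ln y)/K&y>1.\end{cases}
\]
For $r=0,\dots,K-1$, let $c_r=e^{2Kr}$ and $\vp_r(y)=\vp(y/c_r)$. We call $[c_r,e^Kc_r]$ block $r$.

\emph{The informed seller.} Measure money in units of $c_r$. For $k=1,\dots,K$, offer the winning probability $1/2+k/(2K)$ at the price $2^k/10$, paid upon winning. A type $v\in[2^k,2^{k+1})$ has $\vp(v)\ge1$. The slope of $\vp$ above $2^{k-1}$ is at most $2^{1-k}/K+e^{-K}$, so
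\[
L_v(2^k/10)\le\frac1{10}\Big(\frac2K+(2/e)^K\Big)<\frac1{2K}.
\]
As in the proof of Proposition~\ref{prop:risk}, she chooses option $k$ or higher. In the original units, she pays at least $2^kc_r/20$ in expectation, and such types have probability $2^{-k-1}/c_r$. The revenue is at least $K/40$.

\emph{A fixed menu.} Let $z_r$ be the normalized utility and $P_r$ the expected payment under $\vp_r$. We claim that, for almost every $v$,
\begin{equation}\label{eq:density}
\frac{P_r(v)}{v^2}\le\begin{cases}3K\,z_r'(v)&\text{in block }r,\\ 9\,z_r'(v)&\text{elsewhere.}\end{cases}
\end{equation}
The claim is invariant to scaling, so take $c_r=1$. Let $\vp'$ denote the right derivative, and let $\varepsilon=v\vp'(v)/\vp(v)$. Letting $v'\downarrow v$ in \eqref{eq:mimic} and using Fatou's lemma,
\[
z_r'(v)\ge\E\left[\chi\,\frac{\vp'(v-p)-\vp'(v)}{\vp(v)}+\frac{\ell_v\,\vp'(v)}{\vp(v)^2}\right].
\]
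Both terms are non-negative. Outside the block, $\varepsilon\ge1/3$: below it $\vp$ is linear, and above it $\vp(v)\le3e^{-K}v$. Since $\ell_v\ge p\,\vp'(v)$, the second term is then at least $p\varepsilon^2/v^2\ge p/(9v^2)$.

Inside the block, $\vp(v)\le3$ and $\varepsilon\ge1/(3K)$. If $\chi=0$ or $p>v$, then $\ell_v\ge p\,\vp(v)/v$, and the second term is at least $p\varepsilon/v^2\ge p/(3Kv^2)$. Suppose instead that $\chi=1$ and $p\le v$. The difference $\vp'(v-p)-\vp'(v)$ equals $p/(Kv(v-p))$ if $v-p\ge1$, and is at least $1-1/K\ge1/K$ otherwise. In both cases it is at least $p/(Kv^2)$, so the first term is at least $p/(3Kv^2)$. This proves \eqref{eq:density}.

Let $d_r=z_r(e^Kc_r)-z_r(c_r)$. Integrating \eqref{eq:density} and adding the atom, the revenue under $\vp_r$ is at most $10+3Kd_r$. The type $(c_{r+1},\vp_{r+1})$ is risk neutral over all wealth levels she can reach. She can take the option of the type $(e^Kc_r,\vp_r)$, so
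\[
z_{r+1}(c_{r+1})\ge x-P/c_{r+1}\ge z_r(e^Kc_r)-e^{-K}.
\]
Therefore $\sum_rd_r\le1+Ke^{-K}\le2$. Some $r$ has $d_r\le2/K$, and its revenue is at most $16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
For $r=0,\dots,K-1$, define an environment as follows. For $j=1,\dots,K$, the budget is $w_j=K^{2(Kr+j)}$ with probability $\mu_j=K^j/w_j$. With the remaining probability, it is $w_0=1$. Note that $\mu_{j+1}=\mu_j/K$. The value is independent of the budget and lies in $[1,H]$, with $\Pr[v\ge p]=1/G(p)$ on this interval, where $G(p)=\E[\min\{w,p\}]$. The demand curve is the equal-revenue curve for every $r$.

\emph{The informed seller.} Sell winning probability for a sure payment, in segments $j=1,\dots,K-1$ of length $1/K$ and per-unit price $Kw_j$. A type with budget $w_j$ and value above $Kw_j$ exhausts her budget. Moreover,
\[
G(Kw_j)\le(1+K+\dots+K^j)+2\mu_{j+1}Kw_j\le4K^j.
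\]
The revenue is thus at least $\sum_{j=1}^{K-1}\mu_jw_j/G(Kw_j)\ge(K-1)/4$.

\emph{A fixed menu.} The types with budget $w_0$ contribute at most $1$. The types with value $H$ contribute at most $G(H)/G(H)=1$. For $1\le b<K$, the types with budget $w_b$ and value above $w_{b+1}$ contribute at most $\mu_bw_b/G(w_{b+1})\le1/K$, and so at most $1$ over all $b$.

Values in $(w_K,H)$ have probability zero. It remains to consider values in $(w_j,w_{j+1})$, for $0\le j<K$, with a budget $w_b$, where $b\ge\max\{j,1\}$. On this interval, $G(v)\ge vG'(v)$ and $G'(v)\ge\mu_{j+1}$, so the density $G'/G^2$ of the value is at most $1/(\mu_{j+1}v^2)$. By \eqref{eq:envelope}, these types contribute at most
\[
K^{\,j+1-b}\,\big(z(w_{j+1},w_b)-z(w_j,w_b)\big).
\]
Fix $d=b-j$. Since $z$ is non-decreasing in both arguments, the intervals $[z(w_j,w_b),z(w_{j+1},w_b)]$ for different $j$ do not overlap, and their lengths sum to at most $1$. The terms with $d\ge1$ therefore contribute at most $\sum_{d\ge1}K^{1-d}\le2$. The function $z$ does not depend on $r$, so for $d=0$ the intervals do not overlap even across different $r$. For some $r$, their total length is at most $1/K$, and these terms contribute at most $1$. The revenue in that environment is at most $6$.
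\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:correlated}]
Choose $\lambda\ge0$ with $D(p)\ge m$ for $p<\lambda$ and $D(p)\le m$ for $p>\lambda$. Then $S=\lambda m+\int_\lambda^\infty D$. Set $w=\infty$ for a risk-averse agent. Every type with $v>0$ pays
\[
P\le v\min\{x,w/v\}\le\lambda x+(v-\lambda)^+\min\{1,w/v\}\le\lambda x+\int_\lambda^\infty\ind{v\ge p}\min\{1,w/p\}\dd p.
\]
Taking expectations and summing over agents gives $\OPT\le S$. The same argument applies when refunds are allowed.

For the lower bound, let $v$ have the equal-revenue distribution and let $w=c-v$, where $c\in[2H,3H]$ is a parameter. Since $w\ge v$, the demand curve does not depend on $c$. A seller who knows $c$ can use the screening device of \citet{FHL}: she allocates the item for sure, and charges the reported budget $w$ with probability $v/w$ and nothing otherwise. An agent cannot afford to report a lower value and loses by reporting a higher one. The revenue is $\E[v]=\Gamma$.

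Now fix a menu. For each fixed $w$, \eqref{eq:envelope} and the bound on the atom show that the payments integrate to at most $2$ over the distribution of $v$. Draw $c$ uniformly from $[2H,3H]$. Given $v$, the budget then has density at most $1/H$ on $[H,3H]$. The average revenue is thus at most $4$, and so is the revenue for some $c$.
\end{proof}

\subsection{Refunds}\label{apx:refund}

For $v\ge0$, let
\[
\pi(v)=v/2-\vp^{-1}\big(\vp(v)/2\big)\in[0,v/2]
\]
be the risk premium of an even chance of receiving $v$. Since $\vp^{-1}$ is convex, $\pi$ is non-decreasing. We use two further facts, for $v>0$ and $0\le y\le v$:
\begin{equation}\label{eq:pi}
\frac{\vp(y)}{\vp(v)}\le\frac{y+2\pi(v)}{v},\qquad\qquad\frac{2\vp(v/2)}{\vp(v)}\ge1+\frac{\pi(v)}v.
\end{equation}
For the first, the function $s\mapsto sv-\vp^{-1}(s\vp(v))$ is concave and non-negative on $[0,1]$, so it is at most twice its value $\pi(v)$ at $s=1/2$. For the second, bound $\vp(v/2)$ from below by the chord of $\vp$ between $v/2-\pi(v)$ and $v$.

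Fix an agent and a function $\vp$. In the next two lemmas, money is measured in units of $\theta_i$. We write $a_k=2^kD_i(2^k)$ for $k\ge0$, and $A=\sum_{k\ge1}a_k$. Let $M=\sup_{p\ge\theta}pD_i(p)$, so that $a_k\le M$. The first lemma bounds the revenue of the informed seller.

\begin{lemma}\label{lem:premium}
Under any menu in which winners' payments are non-negative,
\[
\E[P\cdot\ind{v\ge1}]\le12M+8\,\E[\pi(v)\ind{v\ge1}].
\]
\end{lemma}
\begin{proof}
Consider the types with $P>8\pi(v)$. Let $U$ be the expected utility of such a type, and let $z=U/\vp(v)\ge0$. By \eqref{eq:IR}, we have $\pi(v)<v/8$ and $vx-P\in[0,v]$. Jensen's inequality and \eqref{eq:pi} give
\[
x-z\ge x-\frac{\vp(vx-P)}{\vp(v)}\ge\frac{P-2\pi(v)}{v}>0.
\]
Let $v'\ge4v$ be another such type, with normalized utility $\tilde z$. By \eqref{eq:pi}, the ratio $\lambda=\vp(v)/\vp(v')$ is at most $1/2$. Since winners' payments are non-negative, type $v'$ obtains at least $U+x(\vp(v')-\vp(v))$ from the option of type $v$. Hence
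\[
\tilde z-z\ge(1-\lambda)(x-z)\ge\frac{P-2\pi(v)}{2v}.
\]
Take any finite sequence of such types with successive ratios at least $4$. Sum these inequalities, and use $1-z\ge x-z$ for the last type. This gives $\sum(P-2\pi(v))/v\le2$.

Let $h_k$ be the supremum of $(P-8\pi(v))^+/v$ over the types in $[2^k,2^{k+1})$, or zero if there are none. Treating each residue of $k$ modulo $3$ separately gives $\sum_kh_k\le6$. Therefore
\[
\E[(P-8\pi(v))^+\ind{v\ge1}]\le\sum_{k\ge0}h_k2^{k+1}D_i(2^k)\le12M.\qedhere
\]
\end{proof}

The second lemma shows that the refund menu collects the risk premium. Let $C$ be the agent's expected payment under the refund menu with the random markup $\eta$.

\begin{lemma}\label{lem:collect}
If the value distribution is regular, then
\[
\E[\pi(v)\ind{v\ge1}]\le23M+40\,(64\,Q\,C+2^{-Q}A).
\]
\end{lemma}
\begin{proof}
Let $\sigma_0=2\vp(1)$, and for $k\ge1$, let $\sigma_k$ be the average slope of $\vp$ on $[2^{k-1},2^k]$. The sequence is non-increasing, and $\sigma_0\ge2\sigma_1$. We have $2\omega_j\le\omega_{j-1}\le6\omega_j$ for $j\ge1$, and hence $\sum_{j>k}\omega_j\le\omega_k$. Define
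\[
W_k=\sum_{j=0}^k\beta_j\,\vp(2^{k-j}),\qquad\psi_k=\sum_{j=0}^k\omega_j\,\sigma_{k-j}.
\]
The utility of option $k$ is $u_k=\bar x\,\vp(v-1-2^k)+(1-\eta)W_k$, and direct calculation gives $W_k-W_{k-1}=2^{k-1}\psi_k$ for $k\ge1$. The sequence $\psi_k$ is non-increasing, because
\[
\psi_k-\psi_{k+1}\ge\omega_k(\sigma_0-\sigma_1)-\omega_{k+1}\sigma_0\ge0.
\]
For $k\ge1$, we also have $\psi_k\ge\sigma_k\big(\sum_{j<k}\omega_j+2\omega_k\big)\ge\bar x\sigma_k$. Let
\[
g_k=1-\bar x\sigma_k/\psi_k\in[0,1).
\]

\emph{Step 1: revenue in terms of $g_k$.} Call $k\ge1$ \emph{eligible} if $v\ge2^{k+2}$ and $\eta<g_k$. In that case, for $1\le l\le k$, the agent's wealth upon winning under option $l$ is at least $2^k$, so
\[
u_l-u_{l-1}\ge2^{l-1}\big((1-\eta)\psi_k-\bar x\sigma_k\big)>0.
\]
Since $u_0>0$, she chooses option $k$ or higher. (An optimal option exists, because by \eqref{eq:margin} only finitely many satisfy \eqref{eq:IR}.) Applying \eqref{eq:margin} to the largest eligible $k$, her expected payment is at least $(\eta/8)\sum_{k\text{ eligible}}2^k$.

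If $g_k>2^{-Q}$, one of the $Q$ markups lies in $[g_k/2,g_k)$. Hence $\E[\eta\,\ind{\eta<g_k}]\ge(g_k-2^{-Q})/(2Q)$. Since $2^k\Pr[v\ge2^{k+2}]=a_{k+2}/4$, taking expectations yields
\begin{equation}\label{eq:step1}
\sum_{k\ge1}g_ka_{k+2}\le64\,Q\,C+2^{-Q}A.
\end{equation}

\emph{Step 2: $g_k$ is large on average.} For $k\ge1$, we have $\psi_{k-1}=\sum_{j=1}^k\omega_{j-1}\sigma_{k-j}$, and so
\begin{align*}
\psi_{k-1}-\psi_k&=\sum_{j=1}^k(\omega_{j-1}-\omega_j)(\sigma_{k-j}-\sigma_k)-\omega_k\sigma_k
\le5\sum_{j=0}^k\omega_j(\sigma_{k-j}-\sigma_k)\\
&\le5\big(\psi_k-(\bar x-\omega_k)\sigma_k\big)\le5\,(g_k+\omega_k/\bar x)\,\psi_k.
\end{align*}
Using $\ln(1+y)\le y$, for every $J\ge1$ we obtain $\ln(\psi_0/\psi_J)\le5\sum_{k=1}^Jg_k+5$.

On the other hand, $\psi_0=2\beta_0\vp(1)$, and $2^{J-1}\psi_J=W_J-W_{J-1}\le\beta_0\vp(2^J)$ because $\beta_j\le\beta_0$. Let $\alpha_k=\pi(2^k)/2^k\in[0,1/2]$. By \eqref{eq:pi},
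\[
\frac{\psi_0}{\psi_J}\ge\frac{2^J\vp(1)}{\vp(2^J)}=\prod_{k=1}^J\frac{2\vp(2^{k-1})}{\vp(2^k)}\ge\prod_{k=1}^J(1+\alpha_k).
\]
Since $\ln(1+\alpha_k)\ge\alpha_k/2$, we conclude that
\begin{equation}\label{eq:step2}
\sum_{k=1}^J(\alpha_k-10g_k)\le10\qquad\text{for every }J.
\end{equation}

\emph{Step 3: regularity.} A non-negative concave function on $[0,1]$ is at most twice as large at $q'$ as at $q$ whenever $q'\le q\le1/2$. For $k\ge1$, the price $2^k$ is above the median. Applying this observation to the revenue curve, the non-increasing sequence $\bar a_k=\sup_{l\ge k}a_l\le M$ satisfies $\bar a_k\le2a_k$ for $k\ge1$. Since $\pi$ is non-decreasing,
\[
\E[\pi(v)\ind{v\ge1}]\le2\sum_{k\ge1}\alpha_k\bar a_{k-1}
\le3M+2\sum_{k\ge1}\alpha_k\bar a_{k+2}
\le23M+20\sum_{k\ge1}g_k\bar a_{k+2}.
\]
The second inequality uses $\sum_k(\bar a_{k-1}-\bar a_{k+2})\le3M$. The third is summation by parts with \eqref{eq:step2}. The lemma now follows from $\bar a_{k+2}\le2a_{k+2}$ and \eqref{eq:step1}.
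\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refund}(a)]
Return to common units, write $M_i$, $A_i$, and $C_i$ for the quantities above, and average over $\vp$ using independence. By Lemma~\ref{lem:seq}, the auction of Section~\ref{sec:refund} earns at least $R/2+\sum_iC_i/4$. The same lemma, applied to posted prices for linear agents, gives $\sum_iM_i\le2R$. Since $\theta_i\ge\theta$, the bound \eqref{eq:area} still holds, so $2^{-Q}\sum_iA_i\le R$.

Consider any BIC and IIR mechanism with refunds. By \eqref{eq:IR}, the types with $v<\theta$ pay at most $m\theta=8R$ in total. The types of agent $i$ with $\theta\le v<\theta_i$ pay at most $\theta_i$. They exist only if $\theta_i$ is her median, in which case $\theta_i\le2M_i$. Lemmas~\ref{lem:premium} and~\ref{lem:collect} bound the remaining payments. Altogether, $\OPT^+=O(R+Q\sum_iC_i)$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refund}(b)]
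Let $\Lambda=\ln H=4^N$, and let the value have the equal-revenue distribution. For $r=1,\dots,N$, let $\eta_r=2^{-r}$, and let $\vp_r(y)=y^{1-\eta_r}$ for $y\ge0$ and $\vp_r(y)=-\infty$ for $y<0$.

\emph{The informed seller.} Let the agent choose any bid $b\ge0$. With probability $1/3$, she wins and pays $b$. Otherwise she receives $\vp_r^{-1}(\vp_r(b)/2)$. Her utility is $(\vp_r(v-b)+\vp_r(b))/3$, so she bids $v/2$ and pays $2\pi(v/2)/3$ in expectation. Here
\[
\pi(y)=\big(1/2-2^{-1/(1-\eta_r)}\big)y\ge(1-2^{-\eta_r})\,y/2\ge\eta_ry/4.
\]
Hence $\OPT^+\ge\eta_r\E[v]/12\ge\eta_r\Lambda/12$.

\emph{A fixed menu.} Fix $v$, and let the type $(v,\vp_r)$ choose an option with winning probability $x_r$ and expected payment $P_r$. Let $Y_r\ge0$ be her final wealth divided by $v$. Then $P_r/v=x_r-\E[Y_r]$. Let $z_r=\E[Y_r^{1-\eta_r}]$, with $z_0=1$, and let $X=\max_rx_r$.

For $y\ge0$, we have $y+y^{1-2\eta_r}\ge2y^{1-\eta_r}$, where $y^0=1$. Moreover, $z_{r-1}\ge\E[Y_r^{1-2\eta_r}]$. This is trivial for $r=1$, and for $r\ge2$ it holds because the type $(v,\vp_{r-1})$ could choose the same option. Thus $\E[Y_r]\ge2z_r-z_{r-1}$, and
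\[
P_r/v\le(z_{r-1}-X)-2(z_r-X).
\]
After multiplying by $2^{r-1}$, the right side telescopes:
\begin{equation}\label{eq:telescope}
\sum_{r=1}^N2^{r-1}P_r(v)/v\le1+2^N\big(X(v)-z_N(v)\big).
\end{equation}

For any $v>0$, let $\bar z(v)\in[0,1]$ be the smaller of $1$ and the supremum of the normalized utility of $(v,\vp_N)$ over the menu. Then $z_N(v)\ge\bar z(v)$. An option chosen at value $v$ charges at most $v$ upon winning and at most $0$ upon losing. The type $(\Lambda v,\vp_N)$ can take any of these options, so $\bar z(\Lambda v)\ge X(v)-1/\Lambda$. Therefore
\[
\int_1^H\big(X(v)-z_N(v)\big)\frac{\dd v}v\le1+\int_1^H\big(\bar z(\Lambda v)-\bar z(v)\big)\frac{\dd v}v\le1+\ln\Lambda.
\]
Let $\Rev_r$ be the revenue of the menu under $\vp_r$. Integrating \eqref{eq:telescope} against $\dd v/v$ and adding the atoms gives
\[
\sum_{r=1}^N2^{r-1}\Rev_r\le\Lambda+\sqrt\Lambda\,(2+\ln\Lambda)\le3\Lambda.
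\]
For some $r$, we thus have $\Rev_r\le6\eta_r\Lambda/N\le(72/N)\,\OPT^+$.
\end{proof}

\end{document}
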